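\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,times}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\al}{\mathrm{al}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ranktwo}{rk_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Binary quartics and cubic number fields whose class group has $2$-rank at least $8$}
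\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kulkarni's theorem on an explicit family of cubic number fields whose
class groups contain $(\Z/2)^8$. The unramified extensions are found by applying Hensel's lemma
to nine binary quartics. The proof applies to Kulkarni's own family and needs no computer.
\end{abstract}

\section{Introduction}

The $2$-rank of the class group of a cubic field is expected to be unbounded, but progress has
been slow. Nakano \cite{Nak88} found infinitely many cubic fields for which it is at least $6$.
Kulkarni \cite{Kul18} reached $8$ with an explicit family, in which the parameters of height less
than $B$ give $\gg B/\log B$ different fields. Gillibert and Levin \cite{GL19} later reached $11$
with another family.

Kulkarni starts from a del Pezzo surface of degree $1$ and the genus $4$ curve fixed by its Bertini
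involution. He obtains rational $2$-torsion on the Jacobian of this curve from theta
characteristics. Following Mestre \cite{Mes83}, he then specializes the resulting \'etale cover
near a totally ramified point of the trigonal map. The closest later treatment is
\cite[Section 2.2]{GL19}. There the $2$-torsion classes come from a descent on the N\'eron model
of an elliptic surface \cite{GL22}, and the specialization is done by the absolute Chevalley--Weil
theorem of Bilu and Gillibert \cite{BG18}. In both \cite{Kul18} and \cite{BG18} the fields are
counted with a theorem of Dvornicich and Zannier \cite{DZ94}.

We prove Kulkarni's theorem (Corollary \ref{cor:main}) without any of these results. The tangent
lines from a point of a plane cubic are the zeros of a binary quartic. A binary quartic with no
simple zero is a square, and in that case the cubic is reducible. So if a pencil of cubics has no
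reducible member modulo an odd prime $p$, Hensel's lemma provides tangent lines from the base
points over an unramified extension of $\Q_p$. At the finitely many other places we work near a
cuspidal member, where the quartics become linear polynomials. The tangent lines divide eight
rational points by $2$, and ordinary $2$-descent gives eight unramified quadratic extensions.
The fields are counted with Eisenstein's criterion. Section 2 contains the geometry and Section 3
the arithmetic.

Several ingredients are old. Pencils through points of a cuspidal cubic were used by N\'eron and by
Shioda \cite{Shi91} to construct elliptic curves of large rank. Lemma \ref{lem:independent} is a
mod $2$ form of the theorem of Manin and Shafarevich on the base points of a pencil \cite{Man64}.
Halving points to obtain unramified extensions of cubic fields is classical \cite{BK77,Sch96}, as is
the relation between such extensions and quartic fields \cite{Hei71}. The use of a cuspidal member
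at the bad places is Kulkarni's, and telling fields apart by a large ramified prime is the idea
behind \cite{DZ94}. What we add is the shorter route through the nine quartics.

\section{Cuspidal cubics, pencils, and binary quartics}

We write $k^{\al}$ for an algebraic closure of a field $k$. Fix integers $a_1,\dots,a_9$ such that
\[
a_1+\dots+a_9=0,\qquad
N:=2\prod_{i<j}(a_i-a_j)\prod_{i<j<l}(a_i+a_j+a_l)\neq 0 .
\]
Write $\prod_i(x-a_i)=x^9+c_7x^7+\dots+c_0$ and put
\[
u:=y-x^3,\qquad
v:=y^3+(c_7x+c_6)y^2+(c_5x^2+c_4x+c_3)y+c_2x^2+c_1x+c_0 .
\]
Then $v(x,x^3)=\prod_i(x-a_i)$. We also regard $u$ and $v$ as cubic forms in $x,y,z$. The curves
they define meet transversally in the nine points $P_i:=(a_i,a_i^3)$, and by B\'ezout's theorem
nowhere else.

Let $G=\lambda u+\mu v$ be a member of the pencil. In the coordinates $\xi=x-a_iz$ and
$\eta=y-a_i^3z$, centred at $P_i$, we have
\[
G=\alpha z^2+\beta z+\gamma ,
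\]
where $\alpha,\beta,\gamma$ are forms in $\xi,\eta$ of degrees $1,2,3$. We attach to $G$ and $P_i$
the binary quartic
\[
\Delta_i(G):=\beta^2-4\alpha\gamma .
\]

\begin{lemma}\label{lem:simple}
Let $k$ be an algebraically closed field in which $N\neq0$, and let $G=\lambda u+\mu v$ with
$(\lambda,\mu)\in k^2\setminus\{(0,0)\}$. Then, for every $i$:
\begin{enumerate}[(a)]
\item the cubic form $G$ is irreducible and the curve $G=0$ is smooth at $P_i$;
\item the quartic $\Delta_i(G)$ has a simple zero in $\PP^1(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear if $\mu=0$. Otherwise $G(x,x^3,1)=\mu\prod_j(x-a_j)$. This has a simple zero at
$a_i$, so the curve is smooth at $P_i$. Suppose that $G$ has a linear factor $\ell$. Comparing
degrees shows that $\ell(x,x^3,1)$ has degree exactly $3$. It has no $x^2$ term and its roots are
three of the $a_j$. These three have sum zero, contrary to $N\neq0$.

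If (b) fails then $\Delta_i(G)$, having degree $4$, is the square of a quadratic form $\rho$,
possibly zero. Hence
\[
4\alpha G=(2\alpha z+\beta-\rho)(2\alpha z+\beta+\rho).
\]
Here $4\alpha\neq0$, because $N$ is even and $P_i$ is a smooth point. So the irreducible cubic $G$
divides a non-zero quadratic form, which is impossible.
\end{proof}

On each smooth member of the pencil we take $P_9$ as the origin of the group law.

\begin{lemma}\label{lem:halve}
Let $E\colon G=0$ be a smooth member of the pencil over a field $k$ of characteristic $0$. If
$\Delta_i(G)$ and $\Delta_9(G)$ each have a zero in $\PP^1(k)$, then $P_i\in 2E(k)$.
\end{lemma}

\begin{proof}
A zero $(\xi_0:\eta_0)$ of $\Delta_i(G)$ determines the line
$(\xi:\eta:z)=(s\xi_0:s\eta_0:z)$ through $P_i$. On it $G$ is $s$ times a quadratic form in $s,z$
of discriminant zero. The line therefore cuts out a divisor $P_i+2R_i$ with $R_i\in E(k)$.
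Similarly some line cuts out $P_9+2R_9$ with $R_9\in E(k)$. Thus $P_i-P_9$ is linearly equivalent
to $2(R_9-R_i)$.
\end{proof}

Let $E_t$ be the curve $u=tv$ over $\Q(t)$. It is smooth, by Bertini's theorem and
Lemma \ref{lem:simple}(a).

\begin{lemma}\label{lem:independent}
The points $P_1,\dots,P_8$ are linearly independent in $E_t(\Q(t))/2E_t(\Q(t))$.
\end{lemma}

\begin{proof}
Let $\E$ be the blow-up of $\PP^2$ over $\Q^{\al}$ at $P_1,\dots,P_9$. The group $\Pic\E$ is free on
the class $h$ of a line and the exceptional curves $e_1,\dots,e_9$. The morphism
$u/v\colon\E\to\PP^1$ has generic fibre $E_t$, which $e_j$ meets in $P_j$. By
Lemma \ref{lem:simple}(a), every closed fibre is an integral curve of class $3h-\sum_j e_j$.

Suppose that $\sum_{i\in I}P_i\in2E_t(\Q(t))$ with $I\subseteq\{1,\dots,8\}$. Then the divisor
$\sum_{i\in I}(P_i-P_9)$ is linearly equivalent on $E_t$ to twice a divisor. On $\E$ the same
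relation holds up to components of fibres, so for some integer $n$
\[
\sum_{i\in I}(e_i-e_9)\equiv n\Bigl(3h-\sum_{j=1}^9e_j\Bigr)\pmod{2\Pic\E}.
\]
The coefficient of $h$ shows that $n$ is even. The coefficients of $e_1,\dots,e_8$ then show that
$I$ is empty.
\end{proof}

We now write down the cubic fields. Let $\Delta_i(m,t)$ be the value of $\Delta_i(u-tv)$ at
$(\xi,\eta)=(1,m)$. For $G=u$ we have $(\alpha,\beta,\gamma)=(m-3a_i^2,\,-3a_i,\,-1)$, and for
$G=v$ the polynomial $\gamma$ is monic of degree $3$ in $m$. It follows that
\begin{equation}\label{eq:quartic}
\Delta_i(m,t)=4m-3a_i^2+t\,g_i(m,t),
\end{equation}
where $g_i\in\Z[m,t]$ has degree $4$ in $m$ and at most $1$ in $t$, and $g_i(m,0)$ has leading term
$4m^4$.

Write $\Delta_9(m,t)=\sum_{j=0}^4q_j(t)m^j$. Projection from $P_9$ makes $E_t$ birational to the
curve $w^2=\Delta_9(m,t)$. By Weil's formula \cite{AKM01}, the Jacobian of a genus one curve
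$w^2=\sum_{j=0}^4 q_jm^j$ is $Y^2=F$, where
\begin{equation}\label{eq:F}
F(X,t):=X^3+q_2X^2+(q_1q_3-4q_0q_4)X+q_1^2q_4+q_0q_3^2-4q_0q_2q_4 .
\end{equation}
Since $E_t$ has the rational point $P_9$, we may identify it with the elliptic curve $Y^2=F(X,t)$.
By \eqref{eq:quartic} we have $q_1\equiv4$ and $q_2\equiv q_3\equiv0$ modulo $t$, and
$q_4\equiv4t$ modulo $t^2$. Hence, in $\Z[X,t]$,
\begin{equation}\label{eq:eisenstein}
F(X,t)\equiv X^3\pmod t,\qquad F(0,t)\equiv64\,t\pmod{t^2}.
\end{equation}
In particular $F$ is irreducible over $\Q(t)$, by Eisenstein's criterion. For $\tau\in\Q$ we put
\[
K_\tau:=\Q[X]/(F(X,\tau)).
\]
For all but finitely many $\tau$, the scheme of points of order $2$ on $E_\tau$ is $\Spec K_\tau$.

\begin{example}\label{ex:kulkarni}
Kulkarni's surface is the blow-up of $\PP^2$ at the eight points
\[
(x':y':z')=(b^2-1:b^3-1:1),\qquad b=1,2,3,4,5,7,-2,-1 .
\]
They lie on the cubic $u':=(x'+z')^3-(y'+z')^2z'$. Let $v'$ be any cubic form over $\Q$ that vanishes
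at them and is independent of $u'$. His curve $C$ is the curve fixed by the Bertini involution, and
his trigonal map $f\colon C\to\PP^1$ is $t'=u'/v'$. Concretely, the surface has an equation
$Y^2=\Psi(W,u',v')$ with $\Psi$ cubic in $W$, and $C$ is given by $Y=0$. Setting $(u',v')=(t',1)$
gives a Weierstrass equation for the cubic $u'=t'v'$. So the fibre of $f$ over $t'$ consists of the
points of order $2$ on that cubic.

The projective change of coordinates $x=420(x'+z')/(y'+z')$, $y=420^3z'/(y'+z')$ takes $u'$ to a
multiple of $u$, and takes the eight points to $(a,a^3)$ with $a=420/b$. We therefore choose
\[
(a_1,\dots,a_9)=(420,\,210,\,140,\,105,\,84,\,60,\,-210,\,-420,\,-389).
\]
The polynomial $v'(x,x^3,1)$ has degree at most $9$, has no $x^8$ term, and vanishes at
$a_1,\dots,a_8$. It is thus a multiple of $v(x,x^3,1)$, and $v'$ lies in our pencil. Consequently
$t'$ is obtained from $t$ by a M\"obius transformation over $\Q$ fixing $0$, and Kulkarni's fields
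are the fields $K_\tau$.

His set of primes $S'$ consists of the primes up to $47$ together with
\[
59,\ 61,\ 71,\ 83,\ 103,\ 107,\ 179,\ 223,\ 241,\ 389,\ 449,\ 599,\ 809,\ 1019 .
\]
We check that $N\neq0$ and that its prime factors lie in $S'$. For indices at most $8$, the
differences are $420(b'-b)/bb'$ with $0<|b'-b|\le9$. The sums of three are
$420(bb'+bb''+b'b'')/bb'b''$, where $bb'+bb''+b'b''$ is one of $59,61,71,83$ or is a non-zero integer
of absolute value at most $50$. The numbers $|a_i-a_9|$ are $809$, $599$, $529$, $494$, $473$, $449$,
$179$, $31$. The numbers $|a_i+a_j+a_9|$ are as follows.
\[
\begin{array}{r|rrrrrrr}
 &210&140&105&84&60&-210&-420\\ \hline
420&241&171&136&115&91&179&389\\
210&&39&74&95&119&389&599\\
140&&&144&165&189&459&669\\
105&&&&200&224&494&704\\
84&&&&&245&515&725\\
60&&&&&&539&749\\
-210&&&&&&&1019
\end{array}
\]
Apart from members of $S'$, and from $515=5\cdot103$, $669=3\cdot223$ and $749=7\cdot107$, none of
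these numbers has a prime factor above $47$.
\end{example}

\section{Obtaining large class groups from zeros of the quartics}

Fix a finite set $S$ of places of $\Q$ containing $\infty$ and the primes dividing $N$. Let
$k_\infty:=\R$, and let $k_p$ be the maximal unramified extension of $\Q_p$. The height of a fraction
$r/s$ in lowest terms is $\max(|r|,|s|)$. A subset of $\Q$ is \emph{thin} if it lies in a finite
union of sets $\phi(D(\Q))$, with $D$ a smooth geometrically irreducible curve over $\Q$ and $\phi$
a rational function of degree at least $2$. Finite sets are thin, and M\"obius transformations over
$\Q$ preserve thinness.

Besides the Hilbert class field and Chebyshev's bounds for the number of primes, we use two
textbook results: the $2$-descent map and Hilbert's irreducibility theorem.

\begin{proposition}[{\cite[\S15]{Cas91}, \cite[\S1]{Sch95}}]\label{prop:descent}
Let $E\colon Y^2=F(X)$ be an elliptic curve over a field $k$ of characteristic $0$, with $F$ a monic
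cubic. Let $\theta$ be the class of $X$ in $A:=k[X]/(F)$. There is a homomorphism
$E(k)\to A^*/A^{*2}$ with kernel $2E(k)$ which sends each point $(X_0,Y_0)$ with $Y_0\neq0$ to
$X_0-\theta$.
\end{proposition}

\begin{proposition}[{\cite[\S9.2 and p.~134]{Ser97}}]\label{prop:hilbert}
If $\Phi\in\Q(t)[Z]$ is irreducible, then $\Phi(Z,\tau)$ is defined and irreducible over $\Q$ for all
$\tau\in\Q$ outside a thin set. A thin set contains $O(\sqrt B)$ integers of absolute value at most
$B$.
\end{proposition}

\begin{definition}\label{def:admissible}
A number $\tau\in\Q$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item $\ord_2\tau\ge9$, and $\ord_p\tau\ge1$ for each odd prime $p$ dividing $N$;
\item $\Delta_i(-1,\tau)<0<\Delta_i(a_i^2+1,\tau)$ for $i=1,\dots,9$.
\end{enumerate}
\end{definition}

By \eqref{eq:quartic}, the inequalities in (b) hold at $\tau=0$, and hence on an interval
$|\tau|<\epsilon_0$ with $0<\epsilon_0\le2^{-8}$. So $\tau$ is admissible whenever
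$|\tau|_\nu<\epsilon_0$ for all $\nu\in S$.

\begin{lemma}\label{lem:local}
If $\tau$ is admissible, then each quartic $\Delta_i(u-\tau v)$ has a zero in $\PP^1(k_\nu)$ for
every place $\nu$ of $\Q$.
\end{lemma}

\begin{proof}
For $\nu=\infty$ this follows from (b) and the intermediate value theorem. For a prime $p$, Hensel's
lemma reduces us to finding a simple zero modulo $p$.

If $p\nmid N$, write $\tau=r/s$ in lowest terms. The quartic $s^2\Delta_i(u-\tau v)=\Delta_i(su-rv)$
has integer coefficients, and its reduction has a simple zero in $\PP^1(\F_p^{\al})$ by
Lemma \ref{lem:simple}(b). If $p$ is odd and divides $N$, then
$\Delta_i(m,\tau)\equiv4m-3a_i^2\pmod p$ by \eqref{eq:quartic}. If $p=2$, substitute
$m=(3a_i^2+n)/4$ in \eqref{eq:quartic}. Since $g_i$ has degree $4$ in $m$ and $\ord_2\tau\ge9$, the
result lies in $\Z_2[n]$ and is congruent to $n$ modulo $2$.
\end{proof}

\begin{theorem}\label{thm:main}
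There is a thin set $\mho\subseteq\Q$ with the following properties.
\begin{enumerate}[(i)]
\item If $\tau\notin\mho$ is admissible, then $K_\tau$ is a cubic field and
$\ranktwo\Cl(K_\tau)[2]\ge8$.
\item Let $0<\epsilon\le\epsilon_0$. As $B\to\infty$, the numbers $\tau\notin\mho$ of height less than
$B$ with $|\tau|_\nu<\epsilon$ for all $\nu\in S$ give $\gg B/\log B$ pairwise non-isomorphic fields
$K_\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $i\le8$, let $(X_i(t),Y_i(t))$ be the coordinates of $P_i$ on $Y^2=F(X,t)$. We have
$Y_i\neq0$ because $F$ is irreducible. By Lemma \ref{lem:independent} and
Proposition \ref{prop:descent}, the eight elements $X_i(t)-X$ of the field $\Q(t)[X]/(F)$ are
independent modulo squares. Adjoining their square roots gives a field of degree $3\cdot2^8$ over
$\Q(t)$. Apply Proposition \ref{prop:hilbert} to the minimal polynomial of a primitive element. We
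find that, for $\tau$ outside a thin set $\mho$, the algebra $K_\tau=\Q(\theta)$ is a cubic field,
where $\theta$ is the class of $X$, and
\[
L_\tau:=K_\tau\Bigl(\sqrt{X_1(\tau)-\theta},\dots,\sqrt{X_8(\tau)-\theta}\Bigr)
\]
has Galois group $(\Z/2)^8$ over $K_\tau$. We add finitely many numbers to $\mho$, so that for
$\tau\notin\mho$ the curve $E_\tau$ is smooth and its identification with $Y^2=F(X,\tau)$ specializes,
together with the points $P_i$.

Let $\tau\notin\mho$ be admissible and let $\nu$ be any place of $\Q$. By Lemmas \ref{lem:local} and
\ref{lem:halve}, each $P_i$ lies in $2E_\tau(k_\nu)$. By Proposition \ref{prop:descent}, each
$X_i(\tau)-\theta$ is therefore a square in $K_\tau\otimes_\Q k_\nu$. For a finite place $w$ of
$K_\tau$ above $\nu$, this makes the eight elements squares in an unramified extension of the
completion at $w$. For a real place, it makes them positive. So $L_\tau/K_\tau$ is unramified
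everywhere and lies in the Hilbert class field, which proves (i).

(ii) Let $M$ be a power of the product of the primes in $S$, so large that $1/M<\epsilon$ and
$|M|_\nu<\epsilon$ for every finite $\nu\in S$. For integers $n\ge1$ put
\[
\tau_n:=\frac{Mn}{M^2n+1}.
\]
Then $|\tau_n|_\nu<\epsilon$ for all $\nu\in S$, and $\tau_n$ has height $d_n:=M^2n+1$. The set of $n$
with $\tau_n\in\mho$ is thin. By Chebyshev's bounds and Proposition \ref{prop:hilbert}, there are
$\gg B/\log B$ primes $p\notin S$ with $p>\sqrt B$, $d_p<B$ and $\tau_p\notin\mho$.

For such a prime $\ord_p\tau_p=1$. By \eqref{eq:eisenstein} the polynomial $F(X,\tau_p)$ is Eisenstein
at $p$, so $p$ ramifies in $K_{\tau_p}$. Since each $q_j$ has degree at most $2$, formula \eqref{eq:F}
shows that $d_p^2\theta$ is an algebraic integer. As $0<\tau_p<1$, we get
\[
|\disc K_{\tau_p}|\le d_p^{12}\,|\disc F(X,\tau_p)|=O(B^{12}).
\]
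For large $B$, at most $24$ primes greater than $\sqrt B$ divide this discriminant. Each isomorphism
class of fields therefore arises from at most $24$ of our primes $p$.
\end{proof}

\begin{corollary}[Kulkarni]\label{cor:main}
Let $f\colon C\to\PP^1$ and $S'$ be as in Example \ref{ex:kulkarni}, and let $S=S'\cup\{\infty\}$. Let
$\epsilon>0$ be sufficiently small, and let $T$ be the set of $\tau\in\Q$ with $|\tau|_\nu<\epsilon$
for all $\nu\in S$. For all $\tau\in T$ outside a thin set, $\Q(f^{-1}(\tau))$ is a cubic field whose
class group has $2$-rank at least $8$. Those of height less than $B$ give $\gg B/\log B$ isomorphism
classes of such fields.
\end{corollary}

\begin{proof}
By Example \ref{ex:kulkarni}, Theorem \ref{thm:main} applies to these fields with this set $S$, after
a M\"obius transformation of the parameter that fixes $0$. This transformation and its inverse are
continuous at $0$ at every place, preserve thinness, and change heights by a bounded factor.
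\end{proof}

\begin{remark}
In \cite{Kul18}, too, $\epsilon$ is a sufficiently small constant. It comes from two continuity
lemmas, and values are computed by machine at the finite places. We neither use nor recompute those
values. Their role is played by Definition \ref{def:admissible}, which is explicit at every place: the
numerator of $\tau$ must be divisible by $2^9$ and by the odd primes dividing $N$, and $\tau$ must
satisfy eighteen inequalities of degree at most $2$.
\end{remark}

\begin{thebibliography}{AKM$^+$01}

\bibitem[AKM$^+$01]{AKM01}
S.~Y. An, S.~Y. Kim, D.~C. Marshall, S.~H. Marshall, W.~G. McCallum, and A.~R. Perlis.
Jacobians of genus one curves. \emph{J. Number Theory}, 90:304--315, 2001.

\bibitem[BG18]{BG18}
Yu. Bilu and J. Gillibert. Chevalley--Weil theorem and subgroups of class groups.
\emph{Israel J. Math.}, 226:927--956, 2018. arXiv:1606.03128.

\bibitem[BK77]{BK77}
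A. Brumer and K. Kramer. The rank of elliptic curves. \emph{Duke Math. J.}, 44:715--743, 1977.

\bibitem[Cas91]{Cas91}
J.~W.~S. Cassels. \emph{Lectures on elliptic curves}. Cambridge University Press, 1991.

\bibitem[DZ94]{DZ94}
R. Dvornicich and U. Zannier. Fields containing values of algebraic functions.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 21:421--443, 1994.

\bibitem[GL19]{GL19}
J. Gillibert and A. Levin. Elliptic surfaces over $\PP^1$ and large class groups of number fields.
\emph{Int. J. Number Theory}, 15:2151--2162, 2019. arXiv:1811.08166.

\bibitem[GL22]{GL22}
J. Gillibert and A. Levin. Descent on elliptic surfaces and arithmetic bounds for the Mordell--Weil
rank. \emph{Algebra Number Theory}, 16:311--333, 2022.

\bibitem[Hei71]{Hei71}
H. Heilbronn. On the $2$-classgroup of cubic fields. In \emph{Studies in Pure Mathematics}, pages
117--119. Academic Press, 1971.

\bibitem[Kul18]{Kul18}
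A. Kulkarni. An explicit family of cubic number fields with large $2$-rank of the class group.
\emph{Acta Arith.}, 182:117--132, 2018. arXiv:1610.07668.

\bibitem[Man64]{Man64}
Yu.~I. Manin. The Tate height of points on an abelian variety, its variants and applications.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 28:1363--1390, 1964.

\bibitem[Mes83]{Mes83}
J.-F. Mestre. Courbes elliptiques et groupes de classes d'id\'eaux de certains corps quadratiques.
\emph{J. Reine Angew. Math.}, 343:23--35, 1983.

\bibitem[Nak88]{Nak88}
S. Nakano. Construction of pure cubic fields with large $2$-class groups.
\emph{Osaka J. Math.}, 25:161--170, 1988.

\bibitem[Sch95]{Sch95}
E.~F. Schaefer. $2$-descent on the Jacobians of hyperelliptic curves.
\emph{J. Number Theory}, 51:219--232, 1995.

\bibitem[Sch96]{Sch96}
E.~F. Schaefer. Class groups and Selmer groups. \emph{J. Number Theory}, 56:79--114, 1996.

\bibitem[Ser97]{Ser97}
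J.-P. Serre. \emph{Lectures on the Mordell--Weil theorem}. Third edition, Vieweg, 1997.

\bibitem[Shi91]{Shi91}
T. Shioda. An infinite family of elliptic curves over $\Q$ with large rank via N\'eron's method.
\emph{Invent. Math.}, 106:109--120, 1991.

\end{thebibliography}

\end{document}
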